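# Strategyproof committee rules cannot protect minorities: the optimal approximation of justified representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Justified representation (JR) guarantees representation on a $k$-member committee to every cohesive group of $n/k$ voters. It is known to conflict with strategyproofness. We determine how far the quota must be raised to remove the conflict: asymptotically, all the way to $n/2$, however large the committee is. Thus the optimal approximation factor for JR among deterministic strategyproof rules is $k/2$, and plain Approval Voting is optimal. No anonymity, neutrality or efficiency is assumed. Under the weaker incentive axiom of Peters' impossibility theorem we rule out every quota up to $n/3$, which is exactly tight for $k+1$ candidates. This answers Peters' question on electorates not divisible by $k$ for all $k\ge4$. We also prove a constant-factor lower bound for randomized rules.

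## 1. The problem and the results

### Definitions

There are a set $N$ of $n$ voters and a set $C$ of $m>k$ candidates. A *ballot* is a nonempty proper subset of $C$, and a *committee* is a $k$-subset. A *rule* $f$ maps each profile of ballots to a committee. Allowing empty or full ballots would not affect our lower bounds.

- $f$ is **strategyproof** if no voter with ballot $A$ can increase $|f(\cdot)\cap A|$ by changing her report.
- $f$ is **weakly strategyproof** if no such voter can turn $f(\cdot)\cap A$ into a strict superset by reporting a subset of $A$. This is the axiom of Peters [11].
- $f$ is **weakly efficient** if it elects only candidates approved by someone whenever there are at least $k$ such candidates.
- $f$ is **anonymous** if permuting the voters does not change the outcome.
- $f$ satisfies **JR with quota $q$** if every group of at least $q$ voters with a commonly approved candidate has a member who approves a winner. Quota $n/k$ gives JR [2], and quota $\alpha n/k$ gives **$\alpha$-JR** [3, 12].
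- $f$ satisfies **weak representation with quota $q$** if $c$ is elected whenever at least $q$ voters report $\{c\}$ and any two ballots are equal or disjoint. This is implied by JR with quota $q$.

Approval Voting (AV) elects the $k$ most approved candidates, breaking ties by a fixed order of the candidates. It is strategyproof. It satisfies JR with any quota $q>n/2$: if a majority shares a candidate, the top candidate is also approved by a majority, and two majorities intersect. So AV satisfies $\alpha$-JR for every $\alpha>k/2$.

*Can a strategyproof rule do better? In particular, can it approximate JR within a constant factor?*

### Previous results

- Peters [11] ruled out weak strategyproofness, weak efficiency and weak representation with quota $n/k$, for $k\ge3$ and $k\mid n$. For $k\nmid n$ his SAT solver found rules, for which he knew no short description. He left open whether the impossibility holds for large $n$ and $m$. Kluiving et al. [9] proved a version for irresolute rules.
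- Delemazure, Demeulemeester, Eberl, Israel and Lederer [5] proved an impossibility for anonymous party-approval rules, with quota $n/k$ and $2k\mid n$.
- Ai and Tao [1] recently ruled out JR for randomized rules that are strategyproof in expectation. They need no efficiency and allow unfilled seats, but still require quota $n/k$ and $k\mid n$.
- Sinay and Gonen [12] ask how much proportionality must be surrendered to obtain strategic robustness. They give $\alpha$-JR rules that resist safe manipulation by partially informed voters.

The proofs in [1, 5, 11] treat $k=3$ and then occupy each further seat with a fresh bloc of $q$ voters. This requires $kq\le n$. To my knowledge, no lower bound for general rules was known for any $\alpha>1$, leaving a gap between $1$ and $k/2$.

### New results

**Theorem 1.** Let $k\ge2$ and $m\ge 8k^2\log_2k$, and let $f$ be strategyproof. Then there are disjoint committees $W,U$ and a set $S$ of voters with
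$$|S|\ \ge\ \frac n2-\sqrt{\frac{nk\ln m}{2}}$$
such that, if everyone outside $S$ reports $W$, no member of $U$ is elected, whatever the voters in $S$ report. If $f$ is anonymous, one can take $|S|\ge\lfloor n/2\rfloor$.

So every strategyproof rule has a two-party election in which a party with almost half of a large electorate wins no seat.

**Corollary.** For every $k\ge2$, the infimum of the factors $\alpha$ for which strategyproof $\alpha$-JR rules exist for all $n,m$ is exactly $k/2$. For $m\ge8k^2\log_2k$, an anonymous strategyproof rule satisfying JR with a positive integer quota $q$ exists if and only if $q>n/2$.

*Proof.* AV gives the upper bounds. For the lower bounds, let $S$ report a single candidate of $U$. If $\alpha/k=\frac12-\varepsilon$ with $\varepsilon>0$, then $|S|\ge\alpha n/k$ once $n\ge k\ln m/(2\varepsilon^2)$. Even weak representation fails. ∎

The next theorem applies to every $n$ and every $m>k$.

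**Theorem 2.** Let $k\ge3$ and let $q$ be a positive integer.

(a) If $q\le n/3$, no weakly strategyproof, weakly efficient rule satisfies weak representation with quota $q$.

(b) If $q>n/3$ and $m=k+1$, there is an anonymous, strategyproof, weakly efficient rule satisfying JR with quota $q$.

Take $q=\lceil n/k\rceil$. Part (a) extends Peters' theorem, with his axioms unchanged, to all $k\ge4$ and $n\ge3$ except $(k,n)=(4,5)$. For $m=k+1$, part (b) gives an explicit rule in that exceptional case, and also when $k=3$ and $3\nmid n$.

**Theorem 3.** Let $k$ be sufficiently large, $m=k+1$ and $n\ge k^2$. No randomized rule that is strategyproof in expectation always returns a committee satisfying $\frac94$-JR.

### Method

We take two ideas from Delemazure et al. [5]. First, voters with the same ballot can be moved one at a time, so a bloc behaves like a single strategyproof voter. This turns guarantees for simple ballots into guarantees elsewhere (their Fact 1; bloc moves also appear in [1, 11]). Second, cloned candidates can be merged to obtain a smaller instance (their Lemma 1).

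**Bloc lemma.** Let $f$ be strategyproof. If all voters in $S$ report $A$, no joint change of their reports increases $|f(\cdot)\cap A|$. The same holds in expectation for randomized rules.

*Proof.* Change the reports one at a time. Each mover reports $A$ just before her move, so no step increases the quantity. ∎

For Theorem 1, we apply this lemma to two opposed blocs and then use a correlation inequality. For Theorem 2, we merge candidates in a way that removes a seat without using up voters.

## 2. Proof of Theorem 1

We work in a slightly more general setting. Let $\mathcal W$ be a family of $k$-subsets of $C$, and let $\mathcal B\supseteq\mathcal W$ be the family of admissible ballots. Let $f:\mathcal B^N\to\mathcal W$ be strategyproof. A bar denotes the complement in $N$ or $C$. Let $\delta$ be the probability that a uniformly random $A\subseteq C$ has $A\notin\mathcal B$ or $\bar A\notin\mathcal B$.

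For $S\subseteq N$ and $W\in\mathcal W$, define the *menu*
$$M(S,W)=\{f(P): P_i=W\text{ for all }i\notin S\}.$$
If $S\subseteq S'$, then $M(S,W)\subseteq M(S',W)$. Write $\dim M(S,W)$ for the affine dimension of the indicator vectors of its members in $\mathbb R^C$.

**Proposition 4.** Suppose that $\dim M(S,W)\ge d$ for all $W\in\mathcal W$ and all $S$ with $|S|\ge q$. Then
$$1-\delta\ \le\ |\mathcal W|\left(2^{-d}+\Pr[\mathrm{Bin}(n,\tfrac12)<q]\right).$$
If $f$ is anonymous and $q\le\lfloor n/2\rfloor$, then $1-\delta\le|\mathcal W|\,2^{-d}$.

*Proof.* **Step 1: opposed blocs.** Let $A,\bar A\in\mathcal B$, and let $W$ be the outcome when $S$ reports $A$ and $\bar S$ reports $\bar A$. We claim that
$$|V\cap A|\le|W\cap A|\quad\text{for all }V\in M(S,W),\tag{1}$$
$$|V\cap A|\ge|W\cap A|\quad\text{for all }V\in M(\bar S,W).\tag{2}$$

Consider the profile in which $S$ reports $A$ and $\bar S$ reports $W$. The bloc $\bar S$ can obtain all of $W$ by switching to $\bar A$. By the bloc lemma, the outcome at this profile already contains $W$, so it equals $W$.

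From the same profile, the bloc $S$ can reach every member of $M(S,W)$. The bloc lemma now gives (1).

Exchanging the roles of the blocs gives $|V\cap\bar A|\le|W\cap\bar A|$ for all $V\in M(\bar S,W)$. Since $|V|=|W|$, this is (2).

**Step 2: putting both inequalities on one menu.** For arbitrary $A\subseteq C$ and $W\in\mathcal W$, let
$$\mathcal D=\{S:|V\cap A|\le|W\cap A|\text{ for all }V\in M(S,W)\},$$
$$\mathcal E=\{S:|V\cap A|\ge|W\cap A|\text{ for all }V\in M(S,W)\}.$$
Both families are closed under taking subsets.

We use the Harris–Kleitman inequality [6, 8]: for a uniformly random subset $S$, two decreasing events are nonnegatively correlated, while a decreasing and an increasing event are nonpositively correlated. The event $\bar S\in\mathcal E$ is increasing, and $\bar S$ is also uniform. Therefore
$$\Pr_S[S\in\mathcal D,\ \bar S\in\mathcal E]\ \le\ \Pr_S[S\in\mathcal D]\Pr_S[S\in\mathcal E]\ \le\ \Pr_S[S\in\mathcal D\cap\mathcal E].\tag{3}$$
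If $S\in\mathcal D\cap\mathcal E$, the function $V\mapsto|V\cap A|$ is constant on $M(S,W)$.

**Step 3: counting.** Fix $S$ and $W$ with $|S|\ge q$. Constancy of $|V\cap A|$ on $M(S,W)$ confines the indicator vector of $A$ to a linear subspace of dimension at most $m-d$. A subspace of dimension $s$ contains at most $2^s$ zero-one vectors, because some $s$ coordinates determine the others (cf. [10]). So for uniform $A$, constancy has probability at most $2^{-d}$.

Now choose $A$ and $S$ independently and uniformly. With probability $1-\delta$ both $A$ and $\bar A$ are admissible, and then some $W$ satisfies (1) and (2). A union bound and (3) give
$$1-\delta\le\sum_{W\in\mathcal W}\Pr_{A,S}\big[\,|V\cap A|\text{ is constant on }M(S,W)\big]\le|\mathcal W|\left(2^{-d}+\Pr[|S|<q]\right).$$

If $f$ is anonymous, instead fix $S$ of size $\lfloor n/2\rfloor$. Then $M(S,W)\subseteq M(\bar S,W)$, so (1) and (2) directly give constancy on $M(S,W)$. The union bound, with only $A$ random, gives the second claim. ∎

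**Proof of Theorem 1.** Here $|\mathcal W|=\binom mk\le m^k/2$ and $\delta=2^{1-m}<1/4$. Put
$$d=k\log_2m+1,\qquad q=\frac n2-\sqrt{\frac{nk\ln m}2}.$$
In the anonymous case put $q=\lfloor n/2\rfloor$ instead.

Hoeffding's inequality [7] states that $\Pr[\mathrm{Bin}(n,\frac12)\le n/2-t]\le e^{-2t^2/n}$ for $t\ge0$. Thus the binomial term in the general case is at most $m^{-k}$. In both cases the bound in Proposition 4 is at most $3/4<1-\delta$. Its hypothesis must fail, so there are $S,W$ with $|S|\ge q$ and $\dim M(S,W)<d$.

Pick members of $M(S,W)$ one by one, each containing a candidate that is in none of the earlier ones, until the union of the menu is covered. Their indicator vectors are linearly independent, so fewer than $d+1$ are picked. Hence $W$ and the whole menu together involve fewer than
$$k(d+2)=k^2\log_2m+3k$$
candidates.

It remains to check that $h(m)=m-k^2\log_2m-3k\ge k$. Let $L=\log_2k\ge1$ and $m_0=8k^2L$. Then $\log_2m_0=3+2L+\log_2L\le6L$, so $h(m_0)\ge2k^2L-3k\ge k$. Also $h$ is increasing for $m\ge m_0$. We can therefore take $U$ to be any $k$ of the remaining candidates. ∎

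### An application to sequential decisions

In sequential decision making [4], there are $k$ rounds with $c$ alternatives each. A voter approves a nonempty set in each round, and her utility is the number of decisions she approves. The party-approval impossibility [5] carries over to this model for anonymous rules and the exact quota. Proposition 4 removes both restrictions, even for rules that see all rounds in advance.

**Corollary 5.** Let $c\ge k\log_2c+3$. Suppose a strategyproof rule gives every group of at least $q$ voters with identical ballots at least one approved decision. Then
$$q\ge \frac n2-\sqrt{\frac n2\ln(2c^k)}.$$

*Proof.* Take $C=[k]\times[c]$, and let $\mathcal W$ consist of the $c^k$ decision sequences. Let $|S|\ge q$. In some round, every alternative occurs in a member of $M(S,W)$. Otherwise $S$ could approve one unreachable alternative per round and get nothing. This yields $c$ linearly independent members, so we may take $d=c-1$.

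Both $|\mathcal W|2^{-d}$ and $\delta\le k2^{1-c}$ are at most $1/4$. Hence $\Pr[\mathrm{Bin}(n,\frac12)<q]\ge1/(2c^k)$, and Hoeffding's inequality finishes the proof. ∎

## 3. Proof of Theorem 2(a)

Suppose such a rule exists. Fix a set $D$ of $k+1$ candidates. We use only profiles whose ballots are nonempty proper subsets of $D$ with union $D$. Complements in this section are taken in $D$. By weak efficiency, the outcome is $D$ minus one candidate, the *loser*.

Weak strategyproofness gives the following property.

**(L)** Suppose the loser lies in $A$, and some voters with ballot $A$ shrink their ballots, with the union of all ballots remaining $D$. Then the new loser also lies in $A$.

Indeed, move the voters one at a time. A voter who moved the loser out of $A$ would obtain all of $A$, a strict superset of what she had.

Split the electorate into three blocs of at least $q$ voters, and treat these as players $1,2,3$. Let $T$ be a single player or the coalition $23$. For $\emptyset\ne X\subsetneq D$, let $\ell_T(X)$ be the loser when $T$ reports $X$ and the other players report $\bar X$. Call $X$ **$T$-bad** if $\ell_T(X)\in X$. By definition,
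$$X\text{ is }23\text{-bad}\iff\bar X\text{ is not }1\text{-bad}.\tag{4}$$
Weak representation gives:

**(P)** No singleton is $T$-bad, for $T\in\{1,2,3,23\}$.

We show that no three-player loser function on $s\ge4$ candidates satisfies (L) and (P). Take a counterexample with $s=|D|\ge4$ minimal.

**Claim A.** Distinct inclusion-minimal $T$-bad sets have distinct losers. In particular, there are at most $s$ such sets.

*Proof.* Let $Y$ be $T$-bad with loser $e$, and let $e\in X\subseteq Y$. We first show that $\ell_T(X)\in Y$.

Let $T$ report $Y$ and the others report $\bar X$. If the loser were in $\bar X$, then by (L) it would stay there when the others shrink to $\bar Y$. But the loser is then $e\in X$. So the loser is in $X\subseteq Y$. By (L) it stays in $Y$ when $T$ shrinks to $X$. Thus $\ell_T(X)\in Y$.

Now let minimal bad sets $Y,Y'$ share the loser $e$. Applying the above to $X=Y\cap Y'$ gives $\ell_T(X)\in Y\cap Y'$. So $X$ is bad, and $Y=X=Y'$. ∎

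**Claim B.** If a $23$-bad set is partitioned into nonempty sets $X_2,X_3$, then $X_2$ is $2$-bad or $X_3$ is $3$-bad.

*Proof.* Suppose not, and let $X_1$ be the complement of $X_2\cup X_3$. Together with (4), this means that no $X_i$ is $i$-bad. For each $i$, start from the profile where $i$ reports $X_i$ and the others report $\bar X_i$. Shrink it to $(X_1,X_2,X_3)$. By (L), the loser of this last profile is outside $X_i$. This cannot hold for all three $i$. ∎

Let $E_i$ be the graph on $D$ whose edges are the $i$-bad pairs. We record four consequences.

1. *Any $v$ vertices span at most $v$ edges of $E_i$.* By (P), bad pairs are minimal, so Claim A assigns them distinct endpoints. In particular $|E_i|\le s$, and distinct cycles of $E_i$ are vertex-disjoint.
2. *No pair is $23$-bad.* This follows from Claim B and (P).
3. *Every $23$-bad triple is a triangle in both $E_2$ and $E_3$.* Apply Claim B with a singleton on either side.
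4. *At least $\binom s2-s$ sets of size $s-2$ are $23$-bad.* This follows from (4) and $|E_1|\le s$.

For $s=4$, items 2 and 4 contradict each other. So $s\ge5$.

**Merging.** Suppose some pair lies in none of the $E_i$. Restrict to ballots containing both or neither of its members, and treat the pair as one candidate. Property (L) is inherited. Property (P) holds by the choice of the pair and item 2. This gives a counterexample on $s-1\ge4$ candidates, contradicting minimality.

Hence $E_1\cup E_2\cup E_3$ is the complete graph, and
$$0\le|E_2\cap E_3|\le3s-\binom s2.\tag{5}$$
In particular $s\le7$. In the remaining cases, "bad" means $23$-bad. Every bad set contains one of the at most $s$ minimal bad sets, and these have size at least 3.

**Case $s=5$.** There are at least five bad triples, and they are all triangles of $E_2$. But $E_2$ has at most one triangle by item 1.

**Case $s=6$.** By (5) and item 3, there is at most one bad triple. A triple lies in three 4-sets. So there are at most $3+5=8$ bad 4-sets, whereas item 4 requires 9.

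**Case $s=7$.** By (5), $E_2$ and $E_3$ are disjoint, so no triple is bad. Let $Q$ be a bad 4-set, split into pairs $X,Y$. Applying Claim B in both orders and using disjointness shows that $X,Y$ are both in $E_2$ or both in $E_3$. Two of the three perfect matchings of $Q$ therefore lie in the same graph, where they form a 4-cycle on $Q$.

By item 1, each of $E_2,E_3$ has at most one 4-cycle on seven vertices. So there are at most two bad 4-sets, each lying in three 5-sets. There are thus at most $2\cdot3+5=11$ bad 5-sets, whereas item 4 requires 14.

Every case is contradictory. ∎

## 4. Proof of Theorem 2(b)

Since $m=k+1$, a rule only has to name the loser. Fix three candidates $x_0,x_1,x_2$, with indices modulo 3. Choose integers $0\le t_j\le q$ with $t_0+t_1+t_2=n+1$. This is possible because $3q>n$.

A ballot $A$ containing one or two of these candidates has a unique $j$ with $x_j\in A$ and $x_{j+1}\notin A$. Call $j$ its *class*. All other ballots have class 0.

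Call $j$ *safe* if at least $t_j$ ballots have class $j$. Since there are $n$ ballots, the three indices are neither all safe nor all unsafe. So exactly one $j$ is unsafe with $j-1$ safe.

**The rule.** If some candidate is approved by nobody, the first such candidate in a fixed order loses. Otherwise $x_j$ loses, where $j$ is unsafe and $j-1$ is safe.

The rule is anonymous and weakly efficient.

*Representation.* A voter is unrepresented only if her ballot consists of the loser alone. In that case the loser is some $x_j$ and her class is $j$. Since $j$ is unsafe, there are fewer than $t_j\le q$ such voters.

*Strategyproofness.* A voter with ballot $A$ gains only by moving the loser from inside $A$ to outside $A$. So we may assume that every candidate is approved and the loser is $x_j\in A$.

If her deviation leaves some candidate unapproved, the new loser is a candidate she dropped, and she gains nothing. Otherwise the new loser is one of $x_0,x_1,x_2$, so we may assume that $A$ does not contain all three.

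Her class is then not $j-1$, so $j-1$ stays safe and the new loser is $x_j$ or $x_{j+1}$. She could gain only if $x_{j+1}\notin A$. But then her class is $j$, so $j$ stays unsafe and $x_j$ still loses. ∎

## 5. Proof of Theorem 3

Suppose such a rule exists. Fix a set $S$ of $\lfloor n/2\rfloor$ voters. Let $p_X$ be the distribution of the loser when $S$ reports $X$ and $\bar S$ reports $\bar X$.

For ballots $X\subseteq Y$, let $p$ be the loser distribution when $S$ reports $Y$ and $\bar S$ reports $\bar X$. The bloc lemma gives $p(Y)\le p_X(Y)$ and $p(\bar X)\le p_Y(\bar X)$. Therefore
$$p_Y(X)\le p(X)\le p(Y)\le p_X(Y).\tag{6}$$

Let $\varphi_j$ be the average of $p_X(X)$ over all $j$-sets $X$. Averaging (6) over $X\subset Y$ with $|X|=j$ and $|Y|=j+1$ gives
$$\frac j{j+1}\,\varphi_{j+1}\le\varphi_j+\frac{1-\varphi_j}{m-j}\qquad(1\le j\le m-2).$$
With $\psi_j=\varphi_j/(j(m-j))$, this reads
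$$\psi_{j+1}-\psi_j\le\frac1{j(m-j)(m-j-1)}.\tag{7}$$

Put $q=\lceil9n/(4k)\rceil$ and $r=\lfloor|S|/q\rfloor$. Either bloc can force any $r$ candidates to be elected, by splitting into $r$ groups of at least $q$ voters with singleton ballots. By the bloc lemma, $\varphi_r=0$ and $\varphi_{m-r}=1$. Summing (7) gives
$$\frac1{r(m-r)}\le\sum_{j=r}^{m-r-1}\frac1{j(m-j)(m-j-1)}.$$

As $k\to\infty$, we have $r/m\to\rho=2/9$, uniformly in $n\ge k^2$. If rules existed for arbitrarily large $k$, multiplying by $m^2$ and taking the limit would give
$$\frac1{\rho(1-\rho)}\le\int_\rho^{1-\rho}\frac{dt}{t(1-t)^2}=2\ln\frac{1-\rho}\rho+\frac1\rho-\frac1{1-\rho}.$$
This simplifies to $9/7\le\ln(7/2)$, which is false, since $9/7>1.28$ and $\ln(7/2)<1.26$. ∎

## 6. What remains open

Theorem 1 settles the approximation problem for deterministic rules in the standard model, where all $k$ seats are filled. It does not cover rules that may leave seats empty. For randomized rules and large $k$, the optimal factor lies between $9/4$ and $k/2$.

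For $k=3$ and $3\nmid n$, Theorem 1 rules out strategyproofness and weak representation with quota $n/3$ whenever $m\ge115$ and $n\ge54\ln m$. I do not know whether weak strategyproofness and weak efficiency suffice for an impossibility in that case.
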